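\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Maj}{Maj}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Majority or Parity Is Stablest:\\ Sharp Gaussian Bounds for Resilient Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Majority is Stablest theorem bounds the noise stability of a balanced low influence function by $\kappa=\frac2\pi\arcsin\rho$, up to a small error. The bound is known to hold with error $\eps$ if only the Fourier coefficients on the first $r$ levels are assumed small. In those results $r$ is exponential in $1/\eps$ and ``small'' means doubly exponentially small.

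We determine which coefficients matter and by how much. If the levels up to $r$ have vanishing coefficients, the largest possible stability is exactly $\max\{\kappa,\rho^{r+1}\}$. So the number of relevant levels does not depend on the error, and for $\rho\le1/\sqrt2$ only the first level is relevant. Whenever $\rho^{r+1}<\kappa$, all balanced $f,g:\cube\to[-1,1]$ satisfy
\[
\EE[f\,T_\rho g]\le\kappa+C\sum_{1\le|S|\le r}\hat f(S)^2\hat g(S)^2 ,
\]
with $C$ independent of $n$. The error term has the optimal order. We also treat arbitrary means and more than two functions. As an application, a balanced voting rule on three alternatives that beats Guilbaud's probability of a transitive outcome by $\eps$ has correlation $\Omega(\sqrt\eps)$ with a single voter.
\end{abstract}

\section{Introduction}

Gaussian bounds say that functions of many independent inputs, none of which is special, are no more correlated under noise than Gaussian half-spaces. They are a basic tool in social choice~\cite{Kalai} and in hardness of approximation~\cite{KKMO}. In the Majority is Stablest theorem~\cite{MOO} and its extensions~\cite{Mos10}, ``special'' means influential. It was asked in~\cite{Kalai,KKMO,MOO} whether Fourier coefficients can take the place of influences. A qualitative positive answer is given in~\cite{OSTW,Jones,Mos17}. This paper gives the sharp answer.

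We begin with notation. Fix $0<\rho<1$. For $f,g:\cube\to\bbR$ let
\[
\ip fg_\rho=\EE[f\,T_\rho g]=\EE[f(x)g(y)]=\sum_S\rho^{|S|}\hat f(S)\hat g(S),
\]
where $x,y$ are uniform and $\rho$-correlated. A function is \emph{balanced} if its mean is $0$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $\mu\in[-1,1]$ put $t_\mu=\Phi^{-1}(\frac{1-\mu}2)$ and $\chi_\mu(z)=\sgn(z-t_\mu)$, with $\sgn(0)=1$. Thus $\chi_\mu$ has Gaussian mean $\mu$. For $\rho$-correlated standard Gaussians $Z,Z'$ let
\[
\Lambda(\mu,\nu)=\EE[\chi_\mu(Z)\chi_\nu(Z')],\qquad \kappa=\kappa(\rho)=\Lambda(0,0)=\tfrac2\pi\arcsin\rho .
\]
A function whose non-constant Fourier coefficients of low degree are all small is called \emph{resilient}. Our starting point is the following result of Mossel.

\begin{theorem}[\cite{Mos17}]\label{thm:old}
For every $\eps>0$ there are $r$ and $\alpha>0$ such that if $f,g:\cube\to[-1,1]$ and $|\hat f(S)|\le\alpha$ for $1\le|S|\le r$, then $\ip fg_\rho\le\Lambda(\EE f,\EE g)+\eps$.
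\end{theorem}

In~\cite{Mos17}, $r$ is exponential and $1/\alpha$ is doubly exponential in a polynomial in $1/\eps$. That paper also proves a version for $\ell$ functions. It further shows that two functions exceeding the Gaussian bound have large coefficients $\hat f(S)$ and $\hat g(T)$ with $S\cap T\ne\emptyset$.

\subsection{Main Results}

The parity of $r+1$ bits has no Fourier mass on the levels up to $r$, and its stability is $\rho^{r+1}$. Our first theorem says that no function with vanishing coefficients on these levels beats both this parity and majority.

\begin{theorem}[Majority or Parity is Stablest]\label{thm:parity}
For every $0<\rho<1$ and every integer $r\ge0$,
\[
\lim_{\alpha\downarrow0}\ \sup\Big\{\ip ff_\rho:\ |\hat f(S)|\le\alpha\text{ for all }|S|\le r\Big\}=\max\{\kappa,\rho^{r+1}\},
\]
where the supremum is over all $n$ and all $f:\cube\to[-1,1]$.
\end{theorem}

Hence Majority is Stablest holds under a hypothesis on the levels up to $r$ \emph{if and only if} $\rho^{r+1}\le\kappa$. The least such $r$ is $1$ for $\rho\le1/\sqrt2$, and is asymptotic to $\frac{2\sqrt2}\pi(1-\rho)^{-1/2}$ as $\rho\to1$.

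Our second theorem is an inequality that holds for all balanced functions.

\begin{theorem}\label{thm:common}
Suppose that $\rho^{r+1}<\kappa$. There is $C=C(\rho,r)$ such that for all $n$ and all balanced $f,g:\cube\to[-1,1]$,
\[
\ip fg_\rho\le\kappa+C\sum_{1\le|S|\le r}\hat f(S)^2\hat g(S)^2 .
\]
\end{theorem}

By Parseval's identity, the sum is at most $2\max_{1\le|S|\le r}\min\{\hat f(S)^2,\hat g(S)^2\}$. So if $\ip fg_\rho\ge\kappa+\eps$, then for \emph{one and the same} set $S$,
\begin{equation}\label{eq:same}
1\le|S|\le r,\qquad |\hat f(S)|\ge\sqrt{\eps/(2C)},\qquad|\hat g(S)|\ge\sqrt{\eps/(2C)} .
\end{equation}

The order of the error term cannot be improved. For odd $n$ and $k\le n$, the weight of $\Maj_n$ on level $k$ is at least its limit as $n\to\infty$~\cite[Section 5.3]{OD}. By Stirling's formula its weight on level $1$ is $\frac2\pi+\frac{1+o(1)}{\pi n}$. So its stability exceeds $\kappa$ by $\Omega(1/n)$, while all of its coefficients are $O(n^{-1/2})$.

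For arbitrary means we obtain the following form of Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:means}
For every $0<\rho<1$ and $\theta>0$ there are $r$ and $C$ such that for all $n$ and all $f,g:\cube\to[-1,1]$ with $|\EE f|,|\EE g|\le1-\theta$,
\[
\ip fg_\rho\le\Lambda(\EE f,\EE g)+C\sum_{1\le|S|\le r}\hat f(S)^4 .
\]
\end{theorem}

A number of levels independent of the error also suffices for two functions on any finite correlated space with maximal correlation below $1$, and for $\ell$ functions of positively correlated bits. Theorem~\ref{thm:multi} gives the formal statement.

The constants $C$ come from a compactness argument and are not explicit. We prove the common coefficient statement~\eqref{eq:same} only for balanced functions, and we do not give a rate for $\ell$ functions.

\subsection{An Example}

Let $n$ be odd. Let $f(x)=x_1x_2$ if $x_3=x_4$, and $f(x)=\Maj(x_5,\dots,x_n)$ otherwise. This function has four influential variables, and $\hat f(\{1,2\})=1/2$.
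\begin{itemize}
\item Neither~\cite{MOO} nor Theorem~\ref{thm:old} applies to $f$.
\item The coefficients $\hat f(i)$ are $O(n^{-1/2})$. The $2/\pi$ theorem of~\cite{KKMO} bounds the stability of any balanced function with this property by $\frac2\pi\rho+(1-\frac2\pi)\rho^2+o(1)$. This exceeds $\kappa$.
\item For $\rho<1/\sqrt2$, Theorem~\ref{thm:common} bounds the stability of any such function by $\kappa+O(1/n)$. For $\rho>1/\sqrt2$ the function $x_1x_2$ shows that no such bound holds.
\end{itemize}

\subsection{Motivation}

The two best known uses of Majority is Stablest have $\rho=1/3$ (Arrow's paradox) and $\rho\approx0.689$ (Max-Cut). Both values lie below $1/\sqrt2\approx0.707$, so in both only the first level matters.

In voting, $\hat f(i)$ is the correlation between voter $i$ and the outcome. It can be estimated from a record of elections, whereas influence is a counterfactual quantity. Section~\ref{sec:arrow} shows that a balanced rule can improve on majority only by being correlated with a dictator.

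In the Max-Cut test of~\cite{KKMO}, apply Theorem~\ref{thm:common} to the odd part of an arbitrary $f:\cube\to[-1,1]$. For $\rho<1/\sqrt2$ this gives $\ip ff_{-\rho}\ge-\kappa-C\sum_i\hat f(i)^4$. So the test can be decoded from the linear part of $f$, with the optimal soundness.

\subsection{Proof Ideas}

As in~\cite{OSTW,Jones,Mos17}, we fix boundedly many variables so that the restricted functions have low influences. Those proofs then need the restricted means to be nearly constant, which forces $r$ to be as large as the number of fixed variables. We allow the means to fluctuate.
\begin{itemize}
\item For Theorem~\ref{thm:parity} we bound $\Lambda$ by a quadratic polynomial that is tight for both majority and parity. Its expectation is then computed from the Fourier expansion of the restricted means.
\item For general means we use that the Gaussian bound is strictly concave in each variable. Fluctuations on high levels lose more from this concavity than they gain from being correlated.
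\item For the optimal error we show that a sequence of counterexamples must approach weighted majorities. We then compute a second variation directly on the cube. The perturbation concentrates near a hyperplane, and its component of degree $k$ along the hyperplane gains at most $\rho^{k-1}$ times its cost. Fixing the mean removes $k=0$. Using the linear part of $f$ as the weights removes $k=1$.
\end{itemize}

\subsection{Context and Related Work}

The qualitative theorem for one resilient function is due to O'Donnell, Servedio, Tan and Wan~\cite{OSTW}, and was written up by Jones~\cite{Jones}. Mossel~\cite{Mos17} proved it independently and for several functions. In all of these works the number of levels tends to infinity as the error tends to $0$.

Under the stronger hypothesis that all influences are at most $\tau$, the error in~\cite{MOO} is $O(\log\log(1/\tau)/\log(1/\tau))$. Eldan, Mikulincer and Raghavendra~\cite{EMR} improved it to a small power of $\tau$. Since $\hat f(S)^2\le\Inf_i(f)$ for $i\in S$, Theorem~\ref{thm:means} gives $O(\tau)$ when the means are bounded away from $\pm1$. The $2/\pi$ theorem~\cite{KKMO} is the infinitesimal version, at $\rho=0$, of the case $r=1$ of Theorem~\ref{thm:parity}.

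We use the robust form of Borell's theorem proved by Mossel and Neeman~\cite{MN}. Compactness followed by a second variation is the method of Bianchi and Egnell~\cite{BE}, and Christ~\cite{Christ} applied it to sets. Splitting the coordinates of a weighted majority into blocks is familiar from Peres' theorem~\cite{Peres}.

\subsection{Paper structure}

Section~\ref{sec:prelim} collects known results and the reduction to restricted means. Section~\ref{sec:balanced} proves Theorem~\ref{thm:parity}. Section~\ref{sec:general} treats general means and $\ell$ functions. Section~\ref{sec:local} contains the second variation argument, and Section~\ref{sec:spectra} deduces Theorems~\ref{thm:common} and~\ref{thm:means}. Section~\ref{sec:arrow} gives the application to voting.

\section{Preliminaries}\label{sec:prelim}

We use the standard notation and hypercontractive inequalities of~\cite{OD}. We write $w(f)=(\hat f(1),\dots,\hat f(n))$ for the linear part of $f$. For functions on Gaussian space, $\ip pq_\rho$ is defined using $\rho$-correlated standard Gaussian vectors. The multilinear extension of a function on the cube to Gaussian space preserves means, linear parts, $L^2$ norms and noisy inner products.

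\subsection{Stability of Half-Spaces}

\begin{theorem}[\cite{Borell,MN}]\label{thm:borell}
Let $p,q:\bbR^n\to[-1,1]$. Then $\ip pq_\rho\le\Lambda(\EE p,\EE q)$. Moreover, for all $\theta,\eps>0$ there is $\delta=\delta(\rho,\theta,\eps)>0$ with the following property. If $|\EE p|,|\EE q|\le1-\theta$ and $\ip pq_\rho\ge\Lambda(\EE p,\EE q)-\delta$, then for some unit vector $a$ the functions $p$ and $q$ are within $\eps$ in $L^2$ of $\chi_{\EE p}(a\cdot z)$ and $\chi_{\EE q}(a\cdot z)$ respectively.
\end{theorem}

The second statement is the following consequence of~\cite[Theorem 1.4]{MN}. Rescale $p,q$ to $[0,1]$, and let $\Gamma(u,v)=\PP[\Phi(Z)\le u,\Phi(Z')\le v]\ge uv$. Near equality makes both $\Gamma(\EE p,\EE q)-\EE\Gamma(p,q)$ and $\EE[\Gamma(p,q)-pq]$ small. By the cited theorem, the first fact puts $p$ and $q$ close to functions $\Phi(a\cdot z-b)$ and $\Phi(a\cdot z-b')$ with a common $a\in\bbR^n$. Since $\Gamma(u,v)>uv$ in the open square, the second fact forces $|a|$ to be large.

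We use the invariance principle in the following form.

\begin{theorem}[{\cite[Section 3]{MOO}}]\label{thm:inv}
For all $\gamma,\eps>0$ there is $\tau>0$ such that if $f:\cube\to[-1,1]$ and all influences of $T_{1-\gamma}f$ are at most $\tau$, then the multilinear extension of $T_{1-\gamma}f$ is within $\eps$, in Gaussian $L^2$, of its truncation to $[-1,1]$.
\end{theorem}

We also use the Berry--Esseen theorem~\cite[Chapter V]{Petrov}. If the $\xi_i$ are independent and centered with total variance $1$, then the distribution function of $\sum\xi_i$ differs from $\Phi$ by $O(\sum\EE|\xi_i|^3)$, both in $L^\infty(\bbR)$ and in $L^1(\bbR)$.

\subsection{Restrictions}

The next lemma is a variant of the homogeneous regularity lemma in~\cite{Jones}. Here $f_x$ denotes $f$ with the coordinates in a set $J$ fixed to $x$.

\begin{lemma}\label{lem:reg}
Let $f^{(1)},\dots,f^{(\ell)}$ be functions on $n$-fold products of finite probability spaces whose atoms have mass at least $\pi_*$. Suppose that $\sum_{i,j}\Inf_i(f^{(j)})\le K$, and let $\tau>0$. There is $J\subseteq[n]$, of size bounded in terms of $K,\tau,\pi_*$, with the following property. Under any coupling of random restrictions of the functions on $J$, with probability at least $1-\tau$ all influences of all the restricted functions are at most $\tau$.
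\end{lemma}

\begin{proof}
Put $I_i=\sum_j\Inf_i(f^{(j)})$, $\delta_0=1$ and $\delta_{k+1}=\min\{\delta_k/2,\tau\pi_*^{K/\delta_k}\}$. For some $k\le\lceil K/\tau^2\rceil$, the $I_i$ lying in $[\delta_{k+1},\delta_k)$ sum to at most $\tau^2$. Let $J=\{i:I_i\ge\delta_k\}$, so that $|J|\le K/\delta_k$. For $i\notin J$ we have $\EE_x\Inf_i(f^{(j)}_x)=\Inf_i(f^{(j)})$. If $I_i<\delta_{k+1}$, this gives $\Inf_i(f_x^{(j)})\le\delta_{k+1}\pi_*^{-|J|}\le\tau$ for every $x$. Markov's inequality handles the remaining $i\notin J$ simultaneously.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $0<\eps<1$ and $\gamma=(1-\rho)\eps/2$. There is $m=m(\rho,\eps)$ such that for all $f,g:\cube\to[-1,1]$ there is $J$ with $|J|\le m$ and the following properties. Let $x,y\in\{-1,1\}^J$ be $\rho$-correlated. Put
\[
\tilde f=T_{1-\gamma}f,\quad\tilde g=T_{1-\gamma}g,\quad F(x)=\EE\tilde f_x,\quad G(y)=\EE\tilde g_y .
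\]
Let $p_x,q_y$ be the truncations to $[-1,1]$ of the multilinear extensions of $\tilde f_x,\tilde g_y$. Then $\EE\|p_x-\tilde f_x\|_2^2\le\eps^2$, $\EE\|q_y-\tilde g_y\|_2^2\le\eps^2$, and
\begin{equation}\label{eq:reduce}
\ip fg_\rho\le\EE\Lambda(F(x),G(y))-\EE\Delta(x,y)+5\eps,
\end{equation}
where $\Delta(x,y)=\Lambda(\EE p_x,\EE q_y)-\ip{p_x}{q_y}_\rho\ge0$.
\end{proposition}

\begin{proof}
The total influence of each of $\tilde f,\tilde g$ is at most $\max_kk(1-\gamma)^{2k}\le1/\gamma$. Each restriction $\tilde f_x$ is $T_{1-\gamma}$ applied to a $[-1,1]$-valued function, and $\|p_x-\tilde f_x\|_2\le1$ always. So Lemma~\ref{lem:reg} and Theorem~\ref{thm:inv} give the two $L^2$ bounds.

Next, $|\ip fg_\rho-\ip{\tilde f}{\tilde g}_\rho|\le2\gamma\max_kk\rho^k\le\eps$. Also $\ip{\tilde f}{\tilde g}_\rho=\EE\ip{\tilde f_x}{\tilde g_y}_\rho\le\EE\ip{p_x}{q_y}_\rho+2\eps$. Since $\Lambda$ is $1$-Lipschitz in each variable, $\EE\Lambda(\EE p_x,\EE q_y)\le\EE\Lambda(F,G)+2\eps$. Finally $\Delta\ge0$ by Theorem~\ref{thm:borell}.
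\end{proof}

Note that $\hat F(S)=(1-\gamma)^{|S|}\hat f(S)$ for $S\subseteq J$, and likewise for $G$.

\section{Proof that Majority or Parity Is Stablest}\label{sec:balanced}

We need the fact that two Gaussian half-lines are most correlated when both are balanced.

\begin{lemma}\label{lem:quad}
For all $\mu,\nu\in[-1,1]$ we have $\Lambda(\mu,\nu)\le\kappa+\mu\nu-\frac\kappa2(\mu^2+\nu^2)$.
\end{lemma}

\begin{proof}
The derivative in $\rho$ of a Gaussian quadrant probability is the density at the corner~\cite{Plackett}. Hence for $|\mu|<1$,
\[
\Lambda(\mu,\mu)-\mu^2=\frac2\pi\int_0^{\arcsin\rho}\exp\Big(-\frac{t_\mu^2}{1+\sin s}\Big)\,ds .
\]
With upper limit $\pi/2$ the right side equals $1-\mu^2$. The integrand is nondecreasing, so $\Lambda(\mu,\mu)-\mu^2\le\kappa(1-\mu^2)$. This is trivially true for $\mu=\pm1$. The form $\ip\cdot\cdot_\rho$ is positive semidefinite, so
\[
\Lambda(\mu,\nu)-\mu\nu=\ip{\chi_\mu-\mu}{\chi_\nu-\nu}_\rho\le\tfrac\kappa2(1-\mu^2)+\tfrac\kappa2(1-\nu^2).\qedhere
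\]
\end{proof}

Apply the lemma to $F(x),G(y)$ and take expectations. This gives
\begin{equation}\label{eq:master}
\EE\Lambda(F,G)\le\kappa+\sum_{S\subseteq J}\Big[\rho^{|S|}\hat F(S)\hat G(S)-\frac\kappa2\big(\hat F(S)^2+\hat G(S)^2\big)\Big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Large majorities and the parity of $r+1$ bits give the lower bound. For the upper bound take $g=f$ in~\eqref{eq:reduce} and~\eqref{eq:master}. Since $\sum_S\hat F(S)^2\le1$,
\[
\ip ff_\rho\le\kappa+\sum_{S\subseteq J}(\rho^{|S|}-\kappa)\hat F(S)^2+5\eps\le\kappa+2^m\alpha^2+(\rho^{r+1}-\kappa)_++5\eps .
\]
Let $\alpha\to0$ and then $\eps\to0$.
\end{proof}

We record one more consequence of~\eqref{eq:master}. If $F,G$ are balanced and $\rho^{r+1}<\kappa$, then
\begin{equation}\label{eq:strict1}
\EE\Lambda(F,G)\le\kappa+\sum_{1\le|S|\le r}|\hat F(S)\hat G(S)|-\frac{\kappa-\rho^{r+1}}2(\Var F+\Var G).
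\end{equation}

\section{The general case}\label{sec:general}

\subsection{Setup}

Let $\cP$ be a distribution on a finite set $\Omega_1\times\dots\times\Omega_\ell$ whose marginals have full support. Let $X^{(1)},\dots,X^{(\ell)}$ be the rows of an array with $n$ independent columns of law $\cP$. Let $\rho(\cP)$ be the largest correlation between a function of one entry of a column and a function of the other entries. We call $\cP$ \emph{admissible}, with matrix $\Sigma$, if $\rho(\cP)<1$ and one of the following holds.
\begin{enumerate}
\item[(i)] $\ell=2$, and $\Sigma$ is the correlation matrix with $\Sigma_{12}=\rho(\cP)>0$.
\item[(ii)] Each $\Omega_j$ is $\{-1,1\}$, and the correlation matrix $\Sigma$ of $\cP$ has nonnegative entries and a positive off-diagonal entry in every row.
\end{enumerate}
In both cases $\Sigma$ is positive definite, because $\rho(\cP)<1$. For $(Z_1,\dots,Z_\ell)\sim N(0,\Sigma)$ and $u\in[0,1]^\ell$ define
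\[
\Gamma(u)=\PP[\Phi(Z_j)\le u_j\text{ for all }j].
\]
In this section functions take values in $[0,1]$. We write $f=\sum_Sf_S$ for the Efron--Stein decomposition and $T_{1-\gamma}f=\sum_S(1-\gamma)^{|S|}f_S$.

\subsection{Prior Results}

\begin{theorem}[\cite{Mos10,Neeman}]\label{thm:prior}
Let $\cP$ be admissible and $\eps>0$. There are $\gamma,\tau>0$ such that the following hold for all $n$ and all $f^{(j)}:\Omega_j^n\to[0,1]$.
\begin{enumerate}
\item[(a)] Replacing every $f^{(j)}$ by $T_{1-\gamma}f^{(j)}$ changes $\EE\prod_jf^{(j)}(X^{(j)})$ by at most $\eps$.
\item[(b)] If all influences are at most $\tau$, then $\EE\prod_jf^{(j)}(X^{(j)})\le\Gamma(\EE f^{(1)},\dots,\EE f^{(\ell)})+\eps$.
\end{enumerate}
\end{theorem}

Part (a), and part (b) in case (i), are proved in~\cite{Mos10}. In case (ii), \cite{Mos10} bounds the expectation by its Gaussian analogue (see also~\cite[Section 4.2]{Mos17}). Neeman~\cite{Neeman} shows that parallel half-spaces maximize that analogue when $\Sigma$ has nonnegative entries.

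\subsection{Our Result}

\begin{theorem}\label{thm:multi}
Let $\cP$ be admissible and $\theta>0$. There is $r=r(\cP,\theta)$ such that for every $\eps>0$ there is $\alpha>0$ with the following property. Let $f^{(j)}:\Omega_j^n\to[0,1]$ have means $\mu_j\in[\theta,1-\theta]$. Suppose that $\|f^{(j)}_S\|_2\le\alpha$ for all $j<\ell$ and $1\le|S|\le r$. Then
\[
\EE\prod_{j=1}^\ell f^{(j)}(X^{(j)})\le\Gamma(\mu)+\eps .
\]
\end{theorem}

The point is that $r$ is chosen before $\eps$. Some hypothesis beyond $\rho(\cP)<1$ is needed for this. Take $\cP(x_1,x_2,x_3)=\frac18(1+\frac12x_1x_2x_3)$ on $\{-1,1\}^3$. The bits are pairwise independent, so the Gaussian bound for sets of measure $\frac12$ is $\frac18$. Parities of $r+1$ bits achieve $\frac18(1+2^{-r-1})$, for every $r$.

\subsection{Concavity in each variable}

\begin{lemma}\label{lem:concave}
Let $\cP$ be admissible and $\theta>0$. There are $r\ge1$ and $c,K>0$ such that for every finite $J$ and all $F^{(j)}:\Omega_j^J\to[0,1]$ with means $\mu_j\in[\theta,1-\theta]$,
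\[
\EE\Gamma(F^{(1)},\dots,F^{(\ell)})\le\Gamma(\mu)+K\sum_{j<\ell}e_j-c\sum_j\Var F^{(j)},\qquad e_j^2=\sum_{1\le|S|\le r}\|F_S^{(j)}\|_2^2 .
\]
\end{lemma}

\begin{proof}
For $0<u_j<1$, the derivative $\partial_j\Gamma(u)$ is the probability that $\Phi(Z_k)\le u_k$ for all $k\ne j$, given $\Phi(Z_j)=u_j$. The vector $(Z_k-\Sigma_{jk}Z_j)_{k\ne j}$ is nondegenerate and independent of $Z_j$. So $\Gamma$ is concave in each variable. In the open cube it is smooth and $\partial_j^2\Gamma<0$.

Put $\lambda_j(u)=\partial_j\Gamma(\mu_1,\dots,\mu_j,u_{j+1},\dots,u_\ell)\in[0,1]$. Changing $u_1,u_2,\dots$ to $\mu_1,\mu_2,\dots$ in turn gives
\[
\Gamma(u)=\Gamma(\mu)+\sum_j(u_j-\mu_j)\lambda_j(u)-\sum_jR_j(u),
\]
where $R_j\ge0$ is the gap between a concave function of $u_j$ and its tangent at $\mu_j$. We claim that for some $c_1,K_1>0$ depending only on $\Sigma$ and $\theta$,
\[
\sum_jR_j(u)\ge c_1|u-\mu|^2,\qquad|\lambda_j(u)-\lambda_j(\mu)|\le K_1|u-\mu| .
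\]
For $u\in[\theta/2,1-\theta/2]^\ell$ both follow from compactness. For other $u$ we have $\theta/2\le|u-\mu|\le\sqrt\ell$, which gives the second inequality. For the first, take the largest $j$ with $u_j\notin[\theta/2,1-\theta/2]$. All the other arguments of $\Gamma$ in step $j$ lie in this interval, so $R_j(u)$ is at least a positive constant. This proves the claim.

Now substitute $u=(F^{(1)},\dots,F^{(\ell)})$ and let $\sigma^2=\sum_j\Var F^{(j)}$. The variable $\lambda_j(u)$ depends only on the rows other than $j$. Conditional expectation given those rows is a tensor power of an operator that fixes constants, preserves means, and has norm at most $\rho(\cP)$ on functions of mean zero. So it maps $F^{(j)}-\mu_j$ to a function of norm at most $e_j+\rho(\cP)^{r+1}\sigma$. Therefore
\[
\EE[(u_j-\mu_j)\lambda_j(u)]=\EE[(u_j-\mu_j)(\lambda_j(u)-\lambda_j(\mu))]\le K_1\sigma\big(e_j+\rho(\cP)^{r+1}\sigma\big).
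\]
For $j=\ell$ the left side is $0$, since $\lambda_\ell$ is constant. Choose $r$ with $\ell K_1\rho(\cP)^{r+1}\le c_1/2$, and use $\sigma\le\sqrt\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Take $r$ from Lemma~\ref{lem:concave}. Take $\gamma$ and $\tau\le\eps/4$ from Theorem~\ref{thm:prior} with error $\eps/4$. The functions $T_{1-\gamma}f^{(j)}$ have total influence at most $\ell/\gamma$ altogether. Let $J$ be the set given for them by Lemma~\ref{lem:reg}, and let $F^{(j)}$ be their restricted means. Condition on the columns in $J$ and apply Theorem~\ref{thm:prior}(b) to get
\[
\EE\prod_jf^{(j)}(X^{(j)})\le\EE\Gamma(F^{(1)},\dots,F^{(\ell)})+3\eps/4 .
\]
We have $e_j\le2^{|J|/2}\alpha$, and $|J|$ is bounded in terms of $\cP$ and $\eps$. For small enough $\alpha$, Lemma~\ref{lem:concave} completes the proof.
\end{proof}

For two $\rho$-correlated bits, $\Lambda(\mu,\nu)=4\Gamma(\frac{1+\mu}2,\frac{1+\nu}2)-\mu-\nu-1$. So Lemma~\ref{lem:concave} gives $r\ge1$ and $c,K>0$, depending on $\rho$ and $\theta$, such that for $[-1,1]$-valued $F,G$ with $|\EE F|,|\EE G|\le1-\theta$,
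\begin{equation}\label{eq:strict2}
\EE\Lambda(F,G)\le\Lambda(\EE F,\EE G)+K\Big(\sum_{1\le|S|\le r}\hat F(S)^2\Big)^{1/2}-c(\Var F+\Var G).
\end{equation}

\section{Functions Close to a Weighted Majority}\label{sec:local}

In this section and the next we work with sequences of functions. The dimension may vary along a sequence, and we suppress the index.

\begin{proposition}\label{prop:local}
Consider a sequence of pairs $f_1,f_2:\cube\to[-1,1]$ whose means $\mu_1,\mu_2$ converge to points of $(-1,1)$. Put $t_j=t_{\mu_j}$. Suppose that there are unit vectors $a$ such that $w(f_1)$ is a multiple of $a$, and
\[
w(f_j)\cdot a-2\varphi(t_j)\to0\quad(j=1,2),\qquad\beta:=\sum_ia_i^4\to0 .
\]
Then $\big(\ip{f_1}{f_2}_\rho-\Lambda(\mu_1,\mu_2)\big)/\beta$ is bounded above.
\end{proposition}

Implied constants in this section may depend on $\rho$ and on a bound for the $|t_j|$. Let $b=\sqrt\beta$, and note that $\max_ia_i^2\le b$ and $\sum_i|a_i|^3\le b$. Let $Z$ be a standard Gaussian and $U_\tau q(z)=\EE q(\tau z+\sqrt{1-\tau^2}Z)$. Abbreviate $\chi_j=\chi_{\mu_j}$ and $\Lambda=\Lambda(\mu_1,\mu_2)$, and define
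\[
L(x)=a\cdot x,\qquad s_j=\chi_j(L),\qquad u_1=U_\rho\chi_2,\qquad u_2=U_\rho\chi_1,\qquad\lambda_j=u_j(t_j).
\]
The functions $u_j$ are smooth, with positive derivative. We use two consequences of the Berry--Esseen theorem. First, for fixed $0<\tau<1$,
\begin{equation}\label{eq:be1}
\|T_\tau s_j-(U_\tau\chi_j)(L)\|_\infty=O_\tau(b).
\end{equation}
Second, call $v=\sum_{i\in B}a_i^2$ the \emph{variance} of a block $B\subseteq[n]$. For $v>0$ and every interval $I$,
\begin{equation}\label{eq:be2}
\PP\Big[\sum_{i\in B}a_ix_i\in I\Big]=\PP[\sqrt vZ\in I]+O(bv^{-3/2}).
\end{equation}

\subsection{Threshold functions}

The errors in~\eqref{eq:be1} and~\eqref{eq:be2} have order $b$, and we need order $b^2$. The next lemma gains the extra factor for functions with corners.

\begin{lemma}\label{lem:clt}
Let $a$ be any unit vector. If $q$ is Lipschitz and $q'$ has total variation $V$, then $|\EE q(L)-\EE q(Z)|=O(V\beta)$, with an absolute constant.
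\end{lemma}

\begin{proof}
Up to an affine function, $q(z)=\frac12\int(|z-t|-|t|)\,dq'(t)$. So we may take $q(z)=|z-t|$. The difference is then at most $2$, so we may also assume $\beta\le1/16$. Split the coordinates into two blocks of variance at least $1/4$. Write $L=L_1+L_2$ accordingly, and $Z=Z_1+Z_2$ with independent Gaussians of the same variances. Let $E_j$ be the distribution function of $L_j$ minus that of $Z_j$. Then
\begin{align*}
\EE q(L)-\EE q(Z)={}&\EE[q(L_1+Z_2)-q(Z)]+\EE[q(Z_1+L_2)-q(Z)]\\
&+\iint q(y+z)\,dE_1(y)\,dE_2(z).
\end{align*}
The function $y\mapsto\EE q(y+Z_j)$ has a bounded fourth derivative, and a random sign has the same first three moments as a Gaussian. So Lindeberg's replacement argument bounds the first two terms by $O(\beta)$. After two integrations by parts, the last term is $2\int E_1(y)E_2(t-y)\,dy$. Its absolute value is at most $2\|E_1\|_\infty\|E_2\|_1=O(b^2)$.
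\end{proof}

\begin{lemma}\label{lem:thresh}
We have $\EE s_j=\mu_j+O(b)$, and the component of $w(s_j)$ orthogonal to $a$ has norm $O(b)$. Moreover,
\begin{equation}\label{eq:thresh}
\ip{s_1}{s_2}_\rho+\lambda_1(\mu_1-\EE s_1)+\lambda_2(\mu_2-\EE s_2)=\Lambda+O(\beta).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is a case of~\eqref{eq:be2}. For the second, let $e$ be a unit vector orthogonal to $a$. Pointwise,
\[
|(a+be)\cdot x-t_j|\ge|L(x)-t_j|+b\,s_j(x)\,e\cdot x .
\]
Also $\sum_i(a_i+be_i)^4\le16\beta$. Take expectations and apply Lemma~\ref{lem:clt} to both absolute values. This gives
\[
b\,w(s_j)\cdot e\le\EE|\sqrt{1+\beta}\,Z-t_j|-\EE|Z-t_j|+O(\beta)=O(\beta).
\]

For~\eqref{eq:thresh}, let $\sigma=\sqrt\rho$ and $v_j=U_\sigma\chi_j$. By~\eqref{eq:be1}, the product of the two functions $T_\sigma s_j-v_j(L)$ is $O(\beta)$. Expanding its expectation,
\begin{equation}\label{eq:three}
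\ip{s_1}{s_2}_\rho=\EE[s_1T_\sigma(v_2(L))]+\EE[s_2T_\sigma(v_1(L))]-\EE[v_1(L)v_2(L)]+O(\beta).
\end{equation}
By Lemma~\ref{lem:clt}, the third expectation is $\Lambda+O(\beta)$.

Consider the first expectation. Fix $x$ and let $y$ be $\sigma$-correlated with $x$. Then $L(y)=\sigma L(x)+\sum_i\xi_i$, where the $\xi_i=a_i(y_i-\sigma x_i)$ are independent and centered. They have variances $(1-\sigma^2)a_i^2$ and third moments $-2\sigma(1-\sigma^2)a_i^3x_i$. Replace them one at a time by Gaussians of the same variance. Step $i$ decreases the expectation of $v_2$ by
\[
\tfrac16\EE[\xi_i^3]\,\EE v_2'''(\sigma L(x)+Y_i)+O(a_i^4),
\]
where $Y_i$ is the sum of the other current summands. A second replacement argument gives $\EE v_2'''(\sigma L(x)+Y_i)=(U_\sigma v_2''')(L(x))+O(b)$. Since $U_\sigma v_2=u_1$, we obtain, uniformly in $x$,
\[
T_\sigma(v_2(L))=u_1(L)+q(L)\sum_ia_i^3x_i+O(\beta),\qquad q=-\tfrac13\sigma(1-\sigma^2)\,U_\sigma v_2''' .
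\]
The function $\chi_1q$ has bounded variation. Conditioning on the coordinates other than $i$ and using~\eqref{eq:be2},
\[
|\EE[x_is_1q(L)]|=O\Big(\sup_z\PP\big[\,|L-a_ix_i-z|\le|a_i|\,\big]\Big)=O(|a_i|+b).
\]
So the term containing $q$ contributes $O(\beta+b\sum_i|a_i|^3)=O(\beta)$. Finally, $s_1(u_1(L)-\lambda_1)=|u_1(L)-\lambda_1|$. By Lemma~\ref{lem:clt},
\[
\EE[s_1u_1(L)]-\lambda_1\EE s_1=\EE|u_1(Z)-\lambda_1|+O(\beta)=\Lambda-\lambda_1\mu_1+O(\beta).
\]
The second expectation in~\eqref{eq:three} is treated in the same way, and~\eqref{eq:thresh} follows.
\end{proof}

\subsection{The size of the perturbation}

Put $h_j=f_j-s_j$. Then $|h_j|\le2$, with $h_j\ge0$ where $L<t_j$ and $h_j\le0$ where $L\ge t_j$. Define
\[
D_j=\EE\big[|h_j|\,|u_j(L)-\lambda_j|\big]=-\EE\big[h_j(u_j(L)-\lambda_j)\big],\qquad D=D_1+D_2 .
\]
Expand $\ip{s_1+h_1}{s_2+h_2}_\rho$ and use~\eqref{eq:be1} and~\eqref{eq:thresh}. The result is
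\begin{equation}\label{eq:expand}
\ip{f_1}{f_2}_\rho-\Lambda=-D+\ip{h_1}{h_2}_\rho+O\big(\beta+b\EE|h_1|+b\EE|h_2|\big).
\end{equation}
We have $D\to0$. Indeed $u_j$ is Lipschitz, and
\[
\EE[|h_j||L-t_j|]=\EE|L-t_j|-w(f_j)\cdot a+t_j\mu_j\to0,
\]
because $\EE|Z-t_j|=2\varphi(t_j)-t_j\mu_j$.

It remains to compare $\ip{h_1}{h_2}_\rho$ with $D$. For the rest of this subsection fix $j$ and write $h,t,u,\lambda$ for $h_j,t_j,u_j,\lambda_j$. Let $\EE_B$ and $\PP_B$ refer to the coordinates in a block $B$, with the other coordinates fixed. Put $D_B=\EE_B[|h||u(L)-\lambda|]$, so that $\EE D_B=D_j$.

\begin{lemma}\label{lem:slab}
Fix the coordinates outside $B$, and let $\psi,\delta>0$. Suppose that $\PP_B[L\in I]\le\psi|I|+\omega$ for all intervals $I\subseteq[t-\delta,t+\delta]$. Let $h^*$ be the positive or the negative part of $h$, and suppose that $\EE_Bh^*\le2\psi\delta$. Then
\[
(\EE_Bh^*-2\omega)_+^2\le4\psi\,\EE_B\big[|h|\min\{|L-t|,\delta\}\big].
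\]
\end{lemma}

\begin{proof}
The function $h^*$ is at most $2$, and it is supported on one side of $\{L=t\}$. So for $0\le z\le\delta$ we have $\EE_B[h^*1_{|L-t|>z}]\ge(\EE_Bh^*-2\omega-2\psi z)_+$. Integrate over $z$.
\end{proof}

We will use the following observation. If $\max_ia_i^2\le1/(2m)$, then a greedy choice gives $m$ disjoint blocks with variances in $[1/(2m),1/m]$. Let $h^{=k}$ be the part of $h$ on level $k$.

\begin{lemma}\label{lem:crude}
For a block of variance $v>0$ we have $(\EE_B|h|)^2=O(v^{-3}(D_B+\beta))$. Furthermore $(\EE|h|)^2=O(D+\beta)$, and $\|h^{=k}\|_2^2=O((k+1)^4(D+\beta))$ uniformly in $k\ge0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:be2}, Lemma~\ref{lem:slab} applies with $\delta=1$, $\psi=v^{-1/2}$ and $\omega=O(bv^{-3/2})$. Since $\min\{|z-t|,1\}=O(|u(z)-\lambda|)$, the first claim follows. The second is the case $B=[n]$.

For the third, suppose first that $\max_ia_i^2>1/(2k+2)$. Then $\|h\|_2^2\le4\le16(k+1)^2\beta$. Otherwise take $k+1$ disjoint blocks as above. Every set of size $k$ misses one of them, so $\|h^{=k}\|_2^2\le\sum_B\|\EE_Bh\|_2^2$. Now apply the first claim.
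\end{proof}

Suppose that Proposition~\ref{prop:local} fails. Pass to a subsequence along which the ratio in its statement is positive and tends to infinity. By Lemma~\ref{lem:crude}, the right side of~\eqref{eq:expand} is $O(D+\beta)$. So from now on we may assume that
\begin{equation}\label{eq:regime}
\ip{f_1}{f_2}_\rho>\Lambda,\qquad D\to0,\qquad\beta=o(D),\qquad D_j/D\to d_j,\qquad d_1+d_2=1 .
\end{equation}
In limiting formulas, $t_j$ and $u_j'(t_j)$ denote their limits.

\begin{lemma}\label{lem:sharp}
For every $0<\tau<1$,
\[
\limsup\frac{\ip hh_\tau}D\le\frac{\varphi(0)}{\sqrt{1-\tau^2}}\cdot\frac{4d_j}{u'(t)} .
\]
\end{lemma}

\begin{proof}
Fix $m\ge2$ and $0<\eta<1$. Let $B$ be one of $m$ disjoint blocks as above, and let $v$ be its variance. Put $H=\EE_Bh$. With $\varphi_v$ the density of $\sqrt vZ$, put
\[
\psi(x)=\varphi_v\Big(t-\sum_{i\notin B}a_ix_i\Big)+\eta .
\]
Choose $\delta>0$, the same along the whole sequence, with two properties. First, $\varphi_v$ varies by at most $\eta$ over a distance $\delta$. Second, $|u(z)-\lambda|\ge(1-\eta)u'(t)\min\{|z-t|,\delta\}$ for all $z$.

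Let $\mathcal G$ be the event $\EE_B|h|\le2\eta\delta$. By~\eqref{eq:be2}, on $\mathcal G$ we can apply Lemma~\ref{lem:slab} with $\psi(x)$ and $\omega=O_m(b)$. Now $|H|$ is at most the larger of the two values of $\EE_Bh^*$. So on $\mathcal G$,
\[
(|H|-2\omega)_+^2\le\frac{4\psi D_B}{(1-\eta)u'(t)} .
\]
Let $H_0=H1_{\mathcal G}$. Since $\psi\ge\eta$ and $\omega^2=o(D)$, it follows that
\[
\EE[H_0^2/\psi]\le\frac{4D_j}{(1-\eta)u'(t)}+o(D).
\]
For $\tau$-correlated $x,y$, the arithmetic-geometric mean inequality and symmetry give
\[
\ip{H_0}{H_0}_\tau\le\EE\big[H_0(x)^2\psi(y)/\psi(x)\big]\le\|T_\tau\psi\|_\infty\EE[H_0^2/\psi].
\]
Given $x$, the sum $\sum_{i\notin B}a_iy_i$ is within $o(1)$, in Kolmogorov distance, of a Gaussian of variance $(1-\tau^2)(1-v)$. This is uniform in $x$. The convolution of that Gaussian with $\varphi_v$ has variance at least $1-\tau^2$. Therefore
\[
\|T_\tau\psi\|_\infty\le\frac{\varphi(0)}{\sqrt{1-\tau^2}}+\eta+o(1).
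\]

The rest of $H$ is negligible. By Lemma~\ref{lem:crude}, $\|H\|_2^2=O_m(D)$ and $\EE|h|\to0$. In particular $\PP[\mathcal G^c]\to0$. By hypercontractivity and H\"older's inequality,
\[
\ip{H-H_0}{H-H_0}_\tau\le\|H1_{\mathcal G^c}\|_{1+\tau}^2\le\|H\|_2^2\,\PP[\mathcal G^c]^{\frac{1-\tau}{1+\tau}}=o(D).
\]
Combine these estimates and let $\eta\to0$. This proves the asserted bound with $\EE_Bh$ in place of $h$.

A set of size $k$ meets at most $k$ of the blocks. Hence
\[
\ip hh_\tau\le\frac1m\sum_B\ip{\EE_Bh}{\EE_Bh}_\tau+\frac1m\sum_kk\tau^k\|h^{=k}\|_2^2 .
\]
By Lemma~\ref{lem:crude} the last term is $O_\tau(D/m)$. Let $m\to\infty$.
\end{proof}

\subsection{Degrees along the hyperplane}

We now show that, in the limit, $h_j/\sqrt D$ factors as a point mass at $L=t_j$ times a function of the remaining directions. The cube has no such product structure, so we obtain it from the usual raising and lowering operators. Let $\mathrm{He}_m$ be the monic Hermite polynomials, and recall Mehler's formula
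\[
M_\tau(y,z):=\sum_{m\ge0}\frac{\tau^m}{m!}\mathrm{He}_m(y)\mathrm{He}_m(z)=\frac1{\sqrt{1-\tau^2}}\exp\Big(\frac{2\tau yz-\tau^2(y^2+z^2)}{2(1-\tau^2)}\Big).
\]
In this subsection, limits are taken along a fixed free ultrafilter.

\begin{lemma}\label{lem:fock}
There are Hilbert spaces $\mathcal K_k$ and vectors $\zeta_k^1,\zeta_k^2\in\mathcal K_k$, for $k\ge0$, such that $\zeta^1_0=\zeta^1_1=0$ and, for all $j,j'\in\{1,2\}$ and $0<\tau<1$,
\begin{equation}\label{eq:fock}
\lim\frac{\ip{h_j}{h_{j'}}_\tau}D=M_\tau(t_j,t_{j'})\sum_{k\ge0}\tau^k\ip{\zeta_k^j}{\zeta_k^{j'}} .
\end{equation}
\end{lemma}

\begin{proof}
On the monomials $x_S=\prod_{i\in S}x_i$ define
\[
Ax_S=\sum_{i\in S}a_ix_{S\setminus\{i\}},\qquad A^*x_S=\sum_{i\notin S}a_ix_{S\cup\{i\}} .
\]
These operators are adjoint, and $A+A^*$ is multiplication by $L$. By Cauchy--Schwarz, $A$ has norm at most $\sqrt k$ on level $k$. A direct computation gives $(AA^*-A^*A)x_S=(1-2\sum_{i\in S}a_i^2)x_S$.

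Let $\cH_k$ be the ultraproduct of the level $k$ spaces. It consists of the $L^2$-bounded sequences of homogeneous functions of degree $k$, with the limiting inner product, modulo null sequences. The operators $A,A^*$ act between these Hilbert spaces. Since $\max_i|a_i|\to0$, they satisfy $AA^*-A^*A=I$ there.

Let $\mathcal K_k$ be the kernel of $A$ in $\cH_k$. As $\|A^*\xi\|\ge\|\xi\|$, the range of $A^*$ is closed, so $\cH_k=\mathcal K_k\oplus A^*\cH_{k-1}$. For $\zeta\in\mathcal K_k$ the commutation relation gives
\[
A(A^*)^m\zeta=m(A^*)^{m-1}\zeta,\qquad\|(A^*)^m\zeta\|^2=m!\,\|\zeta\|^2 .
\]
By induction, $\cH_l$ is the orthogonal sum of the spaces $(A^*)^m\mathcal K_k$ with $k+m=l$.

Fix $j$ and drop it from the notation. By Lemma~\ref{lem:crude} and~\eqref{eq:regime}, the sequence $h^{=l}/\sqrt D$ defines an element $\xi_l\in\cH_l$. Write
\[
\xi_l=\sum_{k+m=l}\frac{(A^*)^m\xi_{k,m}}{m!},\qquad\xi_{k,m}\in\mathcal K_k .
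\]
By H\"older's inequality and the bound $|h|\le2$,
\[
\|(L-t)h\|_{4/3}\le\big\|h\min\{|L-t|,1\}\big\|_{3/2}\,\big\|1+|L-t|\big\|_{12}=O(D^{2/3})=o(\sqrt D).
\]
By hypercontractivity, the projection onto level $l$ has norm at most $3^{l/2}$ from $L^{4/3}$ to $L^2$. Hence $A\xi_{l+1}+A^*\xi_{l-1}=t\xi_l$ for every $l\ge0$, where $\xi_{-1}=0$. Comparing components in $(A^*)^m\mathcal K_k$ gives
\[
\xi_{k,m+1}=t\,\xi_{k,m}-m\,\xi_{k,m-1}.
\]
This is the Hermite recursion. So $\xi_{k,m}=\mathrm{He}_m(t)\zeta_k$, where $\zeta_k=\xi_{k,0}$.

Now sum the inner products over the levels to obtain~\eqref{eq:fock}. Lemma~\ref{lem:crude} justifies exchanging the limit and the sum. The double series in $k$ and $m$ has nonnegative terms when $j=j'$, and so converges absolutely in general by Cauchy--Schwarz.

Finally, $\zeta_0^1$ is the limit of $\EE h_1/\sqrt D$, and $\zeta_1^1$ is represented by the component of $w(h_1)/\sqrt D$ orthogonal to $a$. Recall that $w(f_1)$ is a multiple of $a$. By Lemma~\ref{lem:thresh}, both quantities are $O(b/\sqrt D)=o(1)$.
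\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We derive a contradiction from~\eqref{eq:regime}. We have $M_\tau(t,t)=(1-\tau^2)^{-1/2}e^{\tau t^2/(1+\tau)}$. Combine~\eqref{eq:fock} for $j=j'$ with Lemma~\ref{lem:sharp}, and let $\tau\to1$. This gives
\[
\sum_k\|\zeta_k^j\|^2\le\frac{4\varphi(t_j)d_j}{u_j'(t_j)} .
\]
Let $M=M_\rho(t_1,t_2)$. Differentiating $u_1(z)=2\Phi\big((\rho z-t_2)/\sqrt{1-\rho^2}\big)-1$ gives $u_1'(t_1)=2\rho\varphi(t_2)M$. In the same way $u_2'(t_2)=2\rho\varphi(t_1)M$. Since $\zeta_0^1=\zeta_1^1=0$, formula~\eqref{eq:fock} and Cauchy--Schwarz yield
\[
\lim\frac{\ip{h_1}{h_2}_\rho}D\le M\rho^2\Big(\frac{2\varphi(t_1)d_1}{\rho\varphi(t_2)M}\Big)^{1/2}\Big(\frac{2\varphi(t_2)d_2}{\rho\varphi(t_1)M}\Big)^{1/2}=2\rho\sqrt{d_1d_2}\le\rho .
\]
By Lemma~\ref{lem:crude} and~\eqref{eq:regime}, the error term in~\eqref{eq:expand} is $o(D)$. So $\lim(\ip{f_1}{f_2}_\rho-\Lambda)/D\le\rho-1<0$, which contradicts~\eqref{eq:regime}.
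\end{proof}

\section{Large Coefficients in the Fourier Spectrum}\label{sec:spectra}

We first show that resilient functions which nearly attain the Gaussian bound have the linear parts of parallel half-spaces.

\begin{lemma}\label{lem:stable}
Consider a sequence of pairs $f,g:\cube\to[-1,1]$ with $\ip fg_\rho\ge\Lambda(\EE f,\EE g)$, whose means converge to $\mu,\nu$. Assume one of the following.
\begin{enumerate}
\item[(a)] The functions are balanced, $\rho^{r+1}<\kappa$, and $Q:=\sum_{1\le|S|\le r}\hat f(S)^2\hat g(S)^2\to0$.
\item[(b)] $|\EE f|,|\EE g|\le1-\theta$, the integer $r$ is as in~\eqref{eq:strict2}, and $Q:=\sum_{1\le|S|\le r}\hat f(S)^4\to0$.
\end{enumerate}
Then there are unit vectors $a$ with $|w(f)-2\varphi(t_\mu)a|\to0$ and $|w(g)-2\varphi(t_\nu)a|\to0$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:reduce} with $\eps\to0$ so slowly that $2^{m(\rho,\eps)}Q\to0$. The sums over $1\le|S|\le r$ in~\eqref{eq:strict1} and~\eqref{eq:strict2} have at most $2^m$ terms. By Cauchy--Schwarz the relevant one is at most $(2^mQ)^{1/2}\to0$. Together with~\eqref{eq:reduce}, this shows that
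\[
\Var F\to0,\qquad\Var G\to0,\qquad\EE\Delta\to0 .
\]
In particular $\EE p_x\to\mu$ and $\EE q_y\to\nu$ in probability.

Put $V(x)=w(\tilde f_x)/(2\varphi(t_\mu))$ and $W(y)=w(\tilde g_y)/(2\varphi(t_\nu))$. These are bounded vectors indexed by $[n]\setminus J$. For a unit vector $a$, the linear part of $\chi_\mu(a\cdot z)$ is $2\varphi(t_\mu)a$. So by Theorem~\ref{thm:borell}, with probability tending to $1$, both $V(x)$ and $W(y)$ are within $o(1)$ of a common unit vector. Hence $\EE|V|^2\to1$ and $\EE|V(x)-W(y)|^2\to0$.

Write $\Var V=\EE|V-\EE V|^2$. Since $x$ and $y$ are $\rho$-correlated,
\[
\EE|V(x)-W(y)|^2\ge|\EE V-\EE W|^2+(1-\rho)(\Var V+\Var W).
\]
So $\EE V$ and $\EE W$ are within $o(1)$ of a common unit vector $a$. Finally, $2\varphi(t_\mu)\EE V=((1-\gamma)\hat f(i))_{i\notin J}$, while $\gamma\to0$ and $(1-\gamma)^2\sum_{i\in J}\hat f(i)^2\le\Var F\to0$. The same holds for $g$.
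\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:means}]
Take $r$ from~\eqref{eq:strict2} and $Q$ as in case (b). If no $C$ works, there is a sequence of pairs whose $N$th term satisfies $\ip fg_\rho-\Lambda(\EE f,\EE g)>NQ$. Then $Q\to0$, and we may assume that the means converge. In Lemma~\ref{lem:stable} we can take $a=w(f)/|w(f)|$. Since $|w(f)|$ is bounded away from $0$, we have $\beta=O(Q)$. Proposition~\ref{prop:local} then bounds $\ip fg_\rho-\Lambda(\EE f,\EE g)$ above by $O(Q)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
Note that $r\ge1$, because $\kappa<\rho$. Take $Q$ as in case (a). If no $C$ works, there is a sequence of balanced pairs whose $N$th term satisfies $\ip fg_\rho-\kappa>NQ$. Put $p=(f+g)/2$ and $q=(f-g)/2$. By Lemma~\ref{lem:stable}, $|w(p)|\to2\varphi(0)$ and $|w(q)|\to0$. Since $\hat p(i)^2=\hat f(i)\hat g(i)+\hat q(i)^2$,
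\[
\sum_i\hat p(i)^4\le2Q+2|w(q)|^4\to0 .
\]
So Proposition~\ref{prop:local} applies to the pair $(p,p)$, with $a=w(p)/|w(p)|$. It gives a constant $K$ such that
\[
\ip fg_\rho=\ip pp_\rho-\ip qq_\rho\le\kappa+K\big(Q+|w(q)|^4\big)-\rho|w(q)|^2 .
\]
For large $N$ the right side is at most $\kappa+KQ$, a contradiction.
\end{proof}

\section{An Arrow--Kalai Theorem with a Single Correlated Voter}\label{sec:arrow}

Suppose that $n$ voters rank three alternatives independently and uniformly. The pairwise preferences $(x_i,y_i,z_i)$ of voter $i$ are then uniform on the six non-constant vectors in $\{-1,1\}^3$. Society aggregates them using $f,g,h:\cube\to\{-1,1\}$, and the outcome is a cycle exactly when $f(x)=g(y)=h(z)$. For majority, the probability of a cycle tends to Guilbaud's value
\[
p_0=\tfrac14-\tfrac34\kappa(\tfrac13)=0.0877\ldots
\]
By~\cite{Kalai,MOO}, balanced rules with low influences cannot do noticeably better. By~\cite{Mos17}, a rule that does better by $\eps$ is correlated with a coalition whose size depends on $\eps$. From a hypothesis on the first level alone, the $2/\pi$ theorem gives the weaker bound $\frac29-\frac4{9\pi}=0.0807\ldots$ when $f=g=h$; see~\cite[Section 2.5]{OD}.

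\begin{theorem}\label{thm:arrow}
There is an absolute constant $c>0$ with the following property. Let $f,g,h:\cube\to\{-1,1\}$ be balanced, and suppose that
\[
\PP[f(x)=g(y)=h(z)]\le p_0-\eps
\]
for some $\eps>0$. Then there is a voter $i$ for whom at least two of $|\hat f(i)|,|\hat g(i)|,|\hat h(i)|$ are at least $c\sqrt\eps$.
\end{theorem}

\begin{proof}
Kalai's formula~\cite{Kalai} states that
\[
\PP[f(x)=g(y)=h(z)]=\tfrac14\big(1+\ip fg_{-1/3}+\ip gh_{-1/3}+\ip hf_{-1/3}\big).
\]
So one of the three inner products, say the first, is at most $-\kappa(\frac13)-\frac43\eps$. Put $g^\dagger(y)=-g(-y)$. Then $\ip f{g^\dagger}_{1/3}\ge\kappa(\frac13)+\frac43\eps$, and $g^\dagger$ has the same linear part as $g$. Since $\frac19<\kappa(\frac13)$, Theorem~\ref{thm:common} applies with $r=1$. The conclusion is~\eqref{eq:same}.
\end{proof}

The order $\sqrt\eps$ is optimal. Majority on $n$ voters has $\eps=\Omega(1/n)$, and each voter has correlation $O(n^{-1/2})$ with the outcome.

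\end{document}
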